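\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Kinf}{\mathcal{K}_{\infty}(\Omega;\mathcal{H})}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator*{\esssup}{ess\,sup}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of generic simplicity and analyticity of\\ Lyapunov exponents for bounded random compact operators}
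\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of two theorems of Doan on random compact operators on a separable infinite-dimensional Hilbert space, with the essential supremum norm. The first theorem says that operators with finitely many Lyapunov exponents, all simple, are dense, that operators with infinitely many exponents are dense, and that operators with no exponent are nowhere dense. The second says that, for every $k$, the first $k$ exponents are simple and analytic on an open and dense set. We deduce both from one perturbation, which opens a gap between two prescribed consecutive singular values on each block of a Rokhlin tower and then makes consecutive blocks transverse. No earlier genericity theorem and no Krein--Rutman theorem is used.
\end{abstract}

\tableofcontents

\section{Introduction}
The multiplicative ergodic theorem of Oseledets \cite{Oseledets} assigns Lyapunov exponents to a stationary product of matrices. Ruelle \cite{Ruelle82} extended it to compact operators on a Hilbert space, and invariant splittings for non-invertible operators were constructed in \cite{GTQ14,GTQ15}. This paper concerns the behavior of these exponents for a typical bounded generator, where typicality refers to the $L^\infty$-topology.

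\medskip
\emph{Earlier results in finite dimension}:

Lyapunov exponents are in general discontinuous functions of the generator, see \cite{Bochi02,BV05}. Nevertheless, Arnold and Cong \cite{AC99} proved that simple spectrum is $L^\infty$-dense. Cong \cite{Cong05} then adapted the rotation method of Millionshchikov \cite{Mil69} to show that integral separation is open and dense. Doan \cite{Doan17} combined this with the cone methods that go back to Ruelle \cite{Ruelle79} and obtained generic analyticity of the exponents.

\medskip
\emph{Earlier results in infinite dimension and the contribution of this paper}:

For continuous cocycles of compact operators, Bessa and Carvalho \cite{BC08} found a generic dichotomy between domination and the absence of finite exponents. Theorems A and B below, on bounded measurable cocycles, are due to Doan \cite{Doan23}, whose proof is the only earlier one known to us. It starts from a cocycle with no finite exponent and constructs, by an infinite-dimensional rotation method, a perturbation with an invariant line of almost maximal growth. It also relies on the Bessa--Carvalho dichotomy, the theorems of Arnold--Cong and of Cong, and a Krein--Rutman theorem of Dubois \cite{Dubois}.

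Our proof needs none of these results, and it treats all cocycles alike, whatever their spectrum. Fix an index $j$ and cut the orbits into long blocks of bounded length. A small perturbation inside a block makes the $j$-th singular value of the block product much larger than the next one. A further perturbation of the last factor makes the leading output space of the block transverse to the leading input space of the following block. The main point is that this last change acts on the left, so it preserves the estimates on the input side of its own block. Hence all junctions can be repaired at once, and there is no invariant line to be closed up by hand. The invariant line comes afterwards, in the $j$-th exterior power, from the contraction principle, which also gives analyticity. Since the perturbation respects upper bounds on the rank, it yields the density of finite simple spectrum as well.

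Several ingredients have a history. Amplifying a direction of nearly maximal growth is part of the method of \cite{Mil69,Cong05,Doan23}, and a block triangular perturbation of a finite product is used to separate eigenvalues in \cite[Section 5]{Bochi25}. Large singular value gaps and transversality of consecutive factors are the hypotheses of the avalanche principle \cite{GS01,DK16}. Obtaining regularity of the top exponent from a fixed point of the projective action is Ruelle's idea \cite{Ruelle79}, developed further in \cite{Dubois,SR21}. The passage to exterior powers is standard and is also used in \cite{Doan23}. What is new here is the block construction as a direct route to Theorems A and B. It bypasses the density of integral separation, an intermediate result of \cite{Doan23} that we do not reprove.

Section \ref{sec:main} fixes the notation and states the theorems. Section \ref{sec:prep} contains the analyticity criterion (Proposition \ref{prop:criterion}), the perturbation of one block (Lemma \ref{lem:block}) and the gluing of the blocks (Proposition \ref{prop:density}). Theorems A and B are deduced in Sections \ref{sec:A} and \ref{sec:B}. The Appendix records the standard facts that we use on exterior powers, measurable selection and towers.

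\section{Preliminaries and main results}\label{sec:main}
Throughout, $\cH$ is a real separable Hilbert space of infinite dimension, $(\Omega,\cF,\mP)$ is a non-atomic Lebesgue probability space (in particular, it is complete), and $\theta$ is an invertible ergodic measure-preserving map of $\Omega$. We write $\cK(\cH)$ for the compact operators on $\cH$, and $\Kinf$ for the Banach space of strongly measurable maps $T:\Omega\to\cK(\cH)$ with
\[
\|T\|_\infty:=\esssup_{\omega\in\Omega}\|T(\omega)\|<\infty .
\]
The cocycle generated by $T$ is $T^n_\omega:=T(\theta^{n-1}\omega)\cdots T(\omega)$. Relations between random objects are understood almost everywhere. A real function on an open subset of a real Banach space is \emph{analytic} if it extends, near each point, to a holomorphic function on an open subset of the complexification.

The orthogonal projection onto a closed subspace $E$ is denoted by $P_E$. The singular values $\sigma_1(L)\geq\sigma_2(L)\geq\dots$ of a compact operator $L$ are given by
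\begin{equation}\label{eq:sv}
\sigma_i(L)=\max_{\dim E=i}\ \min_{x\in E,\,\|x\|=1}\|Lx\|=\min_{\rank L'<i}\|L-L'\|.
\end{equation}
If $\sigma_j(L)>0$, a \emph{leading $j$-frame} of $L$ is an orthonormal family $v_1,\dots,v_j$ with $L^*Lv_i=\sigma_i(L)^2v_i$. The vectors $Lv_i/\sigma_i(L)$ are then orthonormal too. On the span $V$ of such a frame we have $\|Lx\|\geq\sigma_j(L)\|x\|$, while $\|L|_{V^\perp}\|=\sigma_{j+1}(L)$.

\begin{theorem}[Multiplicative ergodic theorem \cite{Ruelle82,GTQ14,GTQ15}]\label{thm:MET}
For $T\in\Kinf$ there are constants $\mu_1(T)\geq\mu_2(T)\geq\dots$ in $[-\infty,\infty)$, tending to $-\infty$, such that the following hold for almost every $\omega$.
\begin{itemize}
\item[(i)] $\frac1n\log\sigma_i(T^n_\omega)\to\mu_i(T)$ for all $i$. The operators $((T^n_\omega)^*T^n_\omega)^{1/2n}$ converge to a compact operator $\Lambda_\omega(T)$ with singular values $e^{\mu_i(T)}$.
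\item[(ii)] For every $x\in\cH$, the sequence $\frac1n\log\|T^n_\omega x\|$ converges to one of the $\mu_i(T)$ or to $-\infty$.
\item[(iii)] Let $\lambda_1(T)>\lambda_2(T)>\dots$ be the distinct finite values of $(\mu_m(T))_{m\geq1}$. The Oseledets--Ruelle subspace $\cO^i_\omega(T)$ associated with $\lambda_i(T)$ has dimension $\#\{m:\mu_m(T)=\lambda_i(T)\}$.
\end{itemize}
\end{theorem}

The $\lambda_i(T)$ are the \emph{Lyapunov exponents} of $T$, and $s(T)\in\{0,1,\dots,\infty\}$ denotes their number. We call $\lambda_i(T)$ \emph{simple} if $\dim\cO^i_\omega(T)=1$. Thus
\begin{equation}\label{eq:simple}
s(T)\geq k\text{ and }\lambda_1(T),\dots,\lambda_k(T)\text{ are simple}
\iff \mu_1(T)>\dots>\mu_{k+1}(T),
\end{equation}
and in this case $\lambda_i(T)=\mu_i(T)$ for $i\leq k$. We can now state the two theorems of \cite{Doan23}.

\begin{theoremA}[Number of Lyapunov exponents]
In the space $\Kinf$:
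\begin{itemize}
\item[(i)] the set $\mathcal S$ of all $T$ with $s(T)<\infty$ whose Lyapunov exponents are all simple is dense;
\item[(ii)] the set $\mathcal I$ of all $T$ with $s(T)=\infty$ is dense;
\item[(iii)] the set $\mathcal N$ of all $T$ with $\Lambda_\omega(T)=0$ almost everywhere is nowhere dense.
\end{itemize}
\end{theoremA}

\begin{theoremB}[Simplicity and analyticity of Lyapunov exponents]
For every $k\in\N$ there is an open and dense set $\mathcal G_k\subset\Kinf$ on which $s(T)\geq k$ and, for $i=1,\dots,k$:
\begin{itemize}
\item[(i)] $\dim\cO^i_\omega(T)=1$;
\item[(ii)] the function $\lambda_i:\mathcal G_k\to\R$ is analytic.
\end{itemize}
\end{theoremB}

\section{Preparatory results}\label{sec:prep}
\subsection{A criterion for simplicity and analyticity of the top exponent}
We first consider random operators that are close to having rank one and whose consecutive values are transverse.

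\begin{proposition}\label{prop:criterion}
Let $T\in\Kinf$, let $v:\Omega\to\cH$ be a random unit vector, and put $a(\omega):=\langle T(\omega)v(\omega),v(\theta\omega)\rangle$. Suppose that, for some constants $\delta>0$ and $K\geq1$,
\begin{equation}\label{eq:criterion}
|a(\omega)|\geq\delta,\qquad \|T(\omega)\|\leq K|a(\omega)|,\qquad
\big\|T(\omega)|_{v(\omega)^\perp}\big\|\leq\frac{|a(\omega)|}{20K}.
\end{equation}
Then $T$ has a neighborhood on which $\mu_1>\mu_2$ and $\mu_1$ is analytic.
\end{proposition}

\begin{proof}
The map $S\mapsto S/a$ is a linear homeomorphism of $\Kinf$. By Birkhoff's theorem it shifts every $\mu_i$ by the same constant $-\int\log|a|\,d\mP$. So we may assume that $a\equiv1$.

Let $\cH_\C$ be the complexification of $\cH$, with inner product linear in the first variable. Let $\mathcal B$ be the open ball of radius $1/(20K)$ about $T$ in $\cK_\infty(\Omega;\cH_\C)$. Every $S\in\mathcal B$ satisfies
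\begin{equation}\label{eq:ball}
\|S(\omega)\|\leq 2K,\qquad \big\|S(\omega)|_{v(\omega)^\perp}\big\|\leq\frac1{10K}.
\end{equation}

\emph{Step 1: An invariant line.} The set
\[
Z:=\big\{x\in L^\infty(\Omega;\cH_\C):\ \langle x(\omega),v(\omega)\rangle=1,\ \|x\|_\infty\leq2K\big\}
\]
is closed and contains $v$. For $S\in\mathcal B$ and $x\in Z$ define
\[
c_S(x)(\omega):=\langle S(\omega)x(\omega),v(\theta\omega)\rangle,\qquad
\Gamma_S(x)(\theta\omega):=\frac{S(\omega)x(\omega)}{c_S(x)(\omega)} .
\]
Pointwise, $x-v$ is the projection of $x$ onto $v^\perp$, so its norm is at most $2K$. By \eqref{eq:ball},
\[
\|Sx-Tv\|\leq\|S(x-v)\|+\|(S-T)v\|\leq\tfrac15+\tfrac1{20}=\tfrac14 .
\]
Therefore $|c_S(x)-1|\leq\frac14$ and $\|\Gamma_S(x)\|_\infty\leq\frac43(K+\frac14)\leq2K$. Hence $\Gamma_S$ is well defined and maps $Z$ into $Z$. For $x,y\in Z$ and $w:=S(\omega)(x(\omega)-y(\omega))$ we have
\[
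\Gamma_S(x)(\theta\omega)-\Gamma_S(y)(\theta\omega)
=\frac{w-\langle w,v(\theta\omega)\rangle\,\Gamma_S(y)(\theta\omega)}{c_S(x)(\omega)} .
\]
Since $x-y$ is orthogonal to $v$, this gives
\[
\|\Gamma_S(x)-\Gamma_S(y)\|_\infty\leq\frac43\cdot\frac{1+2K}{10K}\,\|x-y\|_\infty\leq\frac25\|x-y\|_\infty .
\]
So $\Gamma_S^m(v)$ converges to a fixed point $x_S\in Z$ as $m\to\infty$, uniformly in $S\in\mathcal B$.

Each map $S\mapsto\Gamma_S^m(v)$ is holomorphic, because it is composed of bounded linear and bilinear maps and of inversion in the Banach algebra $L^\infty(\Omega;\C)$. The uniform limit $S\mapsto x_S$ is therefore holomorphic. As $|c_S(x_S)-1|\leq\frac14$, the principal branch of the logarithm defines a holomorphic function
\[
\gamma(S):=\int_\Omega\log c_S(x_S)\,d\mP,\qquad S\in\mathcal B.
\]

\emph{Step 2: Identification of the exponent.} Let $S\in\mathcal B$ be real. Then $x_S$ is real, $\gamma(S)\geq\log\frac34$, and
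\[
S^n_\omega x_S(\omega)=\Big(\prod_{i=0}^{n-1}c_S(x_S)(\theta^i\omega)\Big)\,x_S(\theta^n\omega),
\qquad 1\leq\|x_S(\theta^n\omega)\|\leq2K .
\]
By Birkhoff's theorem, $x_S(\omega)$ grows at the exponential rate $\gamma(S)$. By Theorem \ref{thm:MET}(ii), $\gamma(S)$ is one of the $\mu_i(S)$. On the other hand, \eqref{eq:sv} and \eqref{eq:ball} give $\|{\wedge^2}S(\omega)\|=\sigma_1(S(\omega))\,\sigma_2(S(\omega))\leq\frac15$, whence
\[
2\mu_2(S)\leq\mu_1(S)+\mu_2(S)\leq\log\tfrac15<2\log\tfrac34\leq2\gamma(S).
\]
It follows that $\mu_1(S)=\gamma(S)>\mu_2(S)$.
\end{proof}

\subsection{Perturbation of a finite product of compact operators}
The two lemmas of this subsection are deterministic. The first one will be used both inside the blocks and between them.

\begin{lemma}\label{lem:polar}
Let $A$ be a bounded operator on $\cH$, let $E,F\subset\cH$ be subspaces of the same finite dimension, and let $\eps>0$. There is an operator $W$ with $\|W\|\leq1$ and $\ran W\subset F$ such that
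\[
\|P_F(A+\eps W)x\|\geq\eps\|x\|\qquad\text{for all }x\in E.
\]
\end{lemma}

\begin{proof}
Take a polar decomposition $P_FA|_E=JC$, where $J:E\to F$ is an isometry and $C:E\to E$ is self-adjoint and nonnegative. For $W:=JP_E$ we get $P_F(A+\eps W)|_E=J(C+\eps\,\id)$.
\end{proof}

\begin{lemma}[A singular value gap on one block]\label{lem:block}
Let $j,n\in\N$ and $\eps\in(0,1)$, and let $T_0,\dots,T_{n-1}\in\cK(\cH)$ have norm at most $M$. There are $B_0,\dots,B_{n-1}\in\cK(\cH)$, with product $L:=B_{n-1}\cdots B_0$, such that
\begin{itemize}
\item[(b1)] $\|B_i-T_i\|\leq2\eps(1+M)$ and $\rank B_i\leq\max\{j,\rank T_i\}$ for every $i$;
\item[(b2)] $\sigma_j(L)\geq\eps^n$ and $\sigma_{j+1}(L)\leq(1+\eps)^{-n}\sigma_j(L)$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: A lower bound.} Start with any $j$-dimensional subspace $E_0$, and suppose that the $j$-dimensional subspace $E_i$ has been defined. Choose a $j$-dimensional subspace $F_i$ that is contained in $\ran T_i$ or contains $\ran T_i$. Lemma \ref{lem:polar}, applied to $T_i,E_i,F_i$, gives a compact operator $A_i:=T_i+\eps W_i$ with $\|A_ix\|\geq\eps\|x\|$ on $E_i$. Put $E_{i+1}:=A_iE_i$ and continue. The product $A:=A_{n-1}\cdots A_0$ then satisfies $\sigma_j(A)\geq\eps^n$. Moreover, $\ran A_i\subset\ran T_i+F_i$, so $\rank A_i\leq\max\{j,\rank T_i\}$.

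\emph{Step 2: The gap.} Let $V_0$ be the span of a leading $j$-frame of $A$, and define
\[
V_{i+1}:=A_iV_i,\qquad B_i:=A_i(\id+\eps P_{V_i}).
\]
Then $\rank B_i\leq\rank A_i$ and $\|B_i-T_i\|\leq\eps+\eps(M+\eps)$, which proves (b1). On $V_0$ we have $L=(1+\eps)^nA$, and so
\[
\sigma_j(L)\geq(1+\eps)^n\sigma_j(A)\geq\eps^n.
\]
The operators $A_i$ and $B_i$ both map $V_i$ into $V_{i+1}$, and they induce the same map $\cH/V_i\to\cH/V_{i+1}$. Hence $L-A$ has range in $V_n=AV_0$. The same is then true of $L-AP_{V_0^\perp}=(L-A)+AP_{V_0}$, so this operator has rank at most $j$. By \eqref{eq:sv},
\[
\sigma_{j+1}(L)\leq\|AP_{V_0^\perp}\|=\sigma_{j+1}(A)\leq\sigma_j(A)\leq(1+\eps)^{-n}\sigma_j(L).\qedhere
\]
\end{proof}

\subsection{Density of a spectral gap at a prescribed position}
Write $\ell_j:=\mu_1+\dots+\mu_j$ and $\ell_0:=0$. Note that $\ell_j$ is finite whenever $\mu_j>\mu_{j+1}$.

\begin{definition}
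For $j\in\N$, let $\cU_j$ be the set of all $T\in\Kinf$ having a neighborhood on which $\mu_j>\mu_{j+1}$ and $\ell_j$ is analytic.
\end{definition}

The set $\cU_j$ is open by definition. The next result shows that it is dense, with a control on the rank.

\begin{proposition}\label{prop:density}
For every $j\in\N$, $T\in\Kinf$ and $\eps\in(0,1)$ there is $S\in\cU_j$ such that
\begin{equation}\label{eq:close}
\|S-T\|_\infty\leq5\eps(1+\|T\|_\infty),\qquad \rank S(\omega)\leq\max\{j,\rank T(\omega)\}.
\end{equation}
\end{proposition}

\begin{proof}
Put $M:=\|T\|_\infty$ and $K:=(2/\eps)^j$, and fix $N\in\N$ with $(1+\eps)^N\geq20K^2$. By Lemma \ref{lem:tower} there is a set $Y\subset\Omega$ whose first return time satisfies $N\leq\tau<2N$. Let $\widehat\theta\omega:=\theta^{\tau(\omega)}\omega$ be the return map. Up to a null set, $\Omega$ is the disjoint union of the \emph{blocks}
\[
\{\omega,\theta\omega,\dots,\theta^{\tau(\omega)-1}\omega\},\qquad\omega\in Y.
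\]
The choices made in Steps 1 and 2 can be made measurably in $\omega$, see Subsection \ref{sub:selection}.

\emph{Step 1: Perturbation inside the blocks.} Apply Lemma \ref{lem:block} to the values of $T$ along each block. This defines $B\in\Kinf$ with
\[
\|B-T\|_\infty\leq2\eps(1+M),\qquad \rank B(\omega)\leq\max\{j,\rank T(\omega)\}.
\]
For $\omega\in Y$, let $L(\omega):=B^{\tau(\omega)}_\omega$. Choose a leading $j$-frame $v_1(\omega),\dots,v_j(\omega)$ of $L(\omega)$, and put
\[
u_i(\omega):=\frac{L(\omega)v_i(\omega)}{\sigma_i(L(\omega))},\qquad
v(\omega):=v_1(\omega)\wedge\dots\wedge v_j(\omega),\qquad
p(\omega):=\prod_{i=1}^j\sigma_i(L(\omega)).
\]
By (b2) and \eqref{eq:wedge},
\begin{equation}\label{eq:blockwedge}
\|{\wedge^j}L(\omega)\|=p(\omega)\geq\eps^{2jN},\qquad
\big\|{\wedge^j}L(\omega)|_{v(\omega)^\perp}\big\|\leq(1+\eps)^{-N}p(\omega).
\end{equation}

\emph{Step 2: Perturbation at the junctions.} For $\omega\in Y$, apply Lemma \ref{lem:polar} with
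\[
A=\id,\qquad E=\mathrm{span}\{u_i(\omega)\}_{i\leq j},\qquad F=\mathrm{span}\{v_i(\widehat\theta\omega)\}_{i\leq j}.
\]
We obtain $R(\omega):=\id+\eps W(\omega)$, with $\|W(\omega)\|\leq1$, such that all $j$ singular values of $P_FR(\omega)|_E$ are at least $\eps$. In particular,
\begin{equation}\label{eq:transverse}
\Big|\det\big(\langle R(\omega)u_i(\omega),v_m(\widehat\theta\omega)\rangle\big)_{i,m=1}^j\Big|\geq\eps^j .
\end{equation}
Define $S$ by multiplying the last value of $B$ in each block on the left:
\[
S(\theta^i\omega):=
\begin{cases}
B(\theta^i\omega),&0\leq i<\tau(\omega)-1,\\[0.5ex]
R(\omega)B(\theta^i\omega),&i=\tau(\omega)-1,
\end{cases}
\qquad\omega\in Y.
\]
This does not increase ranks, and $\|S-B\|_\infty\leq\eps\|B\|_\infty\leq3\eps(1+M)$. So \eqref{eq:close} holds.

\emph{Step 3: Verification of the criterion.} Consider the map
\[
\pi:\Kinf\to\cK_\infty(Y;{\wedge^j}\cH),\qquad \pi(X)(\omega):={\wedge^j}X^{\tau(\omega)}_\omega,
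\]
whose values we regard as cocycles over $\widehat\theta$. By construction, $G:=\pi(S)$ equals $({\wedge^j}R)({\wedge^j}L)$. Let $a(\omega):=\langle G(\omega)v(\omega),v(\widehat\theta\omega)\rangle$. Since $({\wedge^j}L)v=p\,u_1\wedge\dots\wedge u_j$, inequality \eqref{eq:transverse} gives
\[
|a(\omega)|\geq\eps^jp(\omega)\geq\eps^{j(2N+1)}.
\]
Since $\|{\wedge^j}R(\omega)\|\leq2^j$, we get from \eqref{eq:blockwedge} that
\[
\|G(\omega)\|\leq2^jp(\omega)\leq K|a(\omega)|,\qquad
\big\|G(\omega)|_{v(\omega)^\perp}\big\|\leq\frac{2^jp(\omega)}{(1+\eps)^{N}}\leq\frac{|a(\omega)|}{20K}.
\]
Thus Proposition \ref{prop:criterion} applies to $G$: on a neighborhood of $G$ we have $\mu_1>\mu_2$, and $\mu_1$ is analytic.

\emph{Step 4: Return to the original cocycle.} The $m$-th return time to $Y$ is asymptotic to $m/\mP(Y)$. By Theorem \ref{thm:MET}(i) and \eqref{eq:wedge}, every $X\in\Kinf$ therefore satisfies
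\[
\mP(Y)\,\mu_1(\pi(X))=\ell_j(X),\qquad \mP(Y)\,\mu_2(\pi(X))=\ell_{j-1}(X)+\mu_{j+1}(X).
\]
Because $\tau$ is bounded, $\pi$ is a continuous polynomial map. Hence, for $X$ in a neighborhood of $S$, the function $\ell_j(X)$ is finite and analytic, and $\mu_j(X)>\mu_{j+1}(X)$. This means that $S\in\cU_j$.
\end{proof}

\section{Proof of Theorem A}\label{sec:A}
\subsection{Density of finite simple spectrum}
\begin{proof}[Proof of Theorem A (i)]
Let $T\in\Kinf$ and $\eps>0$. Let $Q_r$ be the orthogonal projection onto the span of the first $r$ vectors of a fixed orthonormal basis of $\cH$. By compactness, $\|T(\omega)-Q_rT(\omega)\|\to0$ as $r\to\infty$. So we can fix $r\geq1$ for which
\[
D:=\{\omega:\|T(\omega)-Q_rT(\omega)\|<\eps\}
\]
has positive probability. Replacing $T$ by $Q_rT$ on $D$, we obtain, within distance $\eps$ of $T$, an element of
\[
\mathcal X:=\{S\in\Kinf:\rank S(\omega)\leq r\text{ for almost every }\omega\in D\}.
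\]
By Proposition \ref{prop:density}, the set $\cU_j\cap\mathcal X$ is relatively open and dense in $\mathcal X$ for each $j\leq r$. The same is true of the intersection of these $r$ sets. Hence there is $S\in\mathcal X\cap\cU_1\cap\dots\cap\cU_r$ with $\|S-T\|_\infty<2\eps$.

Almost every orbit visits $D$, so $\rank S^n_\omega\leq r$ for all large $n$. Consequently,
\[
\mu_1(S)>\dots>\mu_r(S)>\mu_{r+1}(S)=-\infty.
\]
Thus $S$ has exactly $r$ Lyapunov exponents, and by \eqref{eq:simple} they are simple.
\end{proof}

\subsection{Density of infinite spectrum}
\begin{proof}[Proof of Theorem A (ii)]
Each $\cU_j$ is open and dense in the Banach space $\Kinf$. By Baire's theorem, $\bigcap_{j\geq1}\cU_j$ is dense. By \eqref{eq:simple}, its elements have infinitely many Lyapunov exponents, which moreover are all simple.
\end{proof}

\subsection{Nowhere density of empty spectrum}
\begin{proof}[Proof of Theorem A (iii)]
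We have $\mu_1=-\infty$ on $\mathcal N$, and $\mu_1>-\infty$ on the open and dense set $\cU_1$. So the closure of $\mathcal N$ has empty interior.
\end{proof}

\section{Proof of Theorem B}\label{sec:B}
\begin{proof}[Proof of Theorem B]
By Proposition \ref{prop:density}, the set $\mathcal G_k:=\cU_1\cap\dots\cap\cU_k$ is open and dense. On this set $\mu_1>\dots>\mu_{k+1}$, so \eqref{eq:simple} gives $s(T)\geq k$ and assertion (i). For $i\leq k$ we have $\lambda_i=\mu_i=\ell_i-\ell_{i-1}$ on $\mathcal G_k$. Both terms on the right are analytic there, which proves (ii).
\end{proof}

\section{Appendix}
\subsection{Exterior powers}
The space ${\wedge^j}\cH$ is a separable Hilbert space, with
\[
\langle x_1\wedge\dots\wedge x_j,\,y_1\wedge\dots\wedge y_j\rangle=\det(\langle x_i,y_m\rangle)_{i,m=1}^j,
\]
see \cite[Chapter V]{Temam}. For a bounded operator $L$, the operator ${\wedge^j}L$ is the restriction of $L^{\otimes j}$ to the antisymmetric tensors. Hence $L\mapsto{\wedge^j}L$ is a multiplicative continuous polynomial map that preserves compactness, and $\|{\wedge^j}L\|\leq\|L\|^j$.

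Let $L$ be compact, with singular values $\sigma_i$. The exterior products of an orthonormal eigenbasis of $L^*L$ diagonalize $({\wedge^j}L)^*({\wedge^j}L)$. It follows that
\begin{equation}\label{eq:wedge}
\begin{gathered}
\sigma_1({\wedge^j}L)=\sigma_1\cdots\sigma_j,\qquad
\sigma_2({\wedge^j}L)=\sigma_1\cdots\sigma_{j-1}\sigma_{j+1},\\
\big\|{\wedge^j}L|_{(v_1\wedge\dots\wedge v_j)^\perp}\big\|=\sigma_2({\wedge^j}L)\quad\text{for every leading $j$-frame }v_1,\dots,v_j\text{ of }L.
\end{gathered}
\end{equation}

\subsection{Measurable selection}\label{sub:selection}
We use the von Neumann--Aumann theorem in the following form, see \cite[Theorem III.22]{CV77}.

\begin{theorem}\label{thm:selection}
Let $Y$ be a complete probability space and $\Xi$ a Polish space with its Borel $\sigma$-algebra. Suppose that $\Sigma\subset Y\times\Xi$ is product measurable and has a nonempty section over every $\omega\in Y$. Then there is a measurable $f:Y\to\Xi$ with $(\omega,f(\omega))\in\Sigma$ for all $\omega$.
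\end{theorem}

The space $\cK(\cH)$ is Polish in the operator norm. A strongly measurable $T:\Omega\to\cK(\cH)$ is Borel measurable for this norm, because it is the pointwise norm limit of the random matrices $Q_rT(\omega)Q_r$, with $Q_r$ as in Section \ref{sec:A}. The functions $\sigma_i$ are continuous, and $\rank L\leq r$ if and only if $\sigma_{r+1}(L)=0$. Theorem \ref{thm:selection} therefore applies to each of the three successive choices in the proof of Proposition \ref{prop:density}:
\begin{itemize}
\item on each set $\{\omega\in Y:\tau(\omega)=n\}$, a tuple in $\cK(\cH)^n$ satisfying (b1) and (b2);
\item a leading $j$-frame of $L(\omega)$, viewed as a point of $\cH^j$;
\item an operator $W(\omega)\in\cK(\cH)$ of norm at most $1$ for which \eqref{eq:transverse} holds.
\end{itemize}
In each case the requirements are Borel conditions on the chosen object and on data already known to be measurable.

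\subsection{Rokhlin towers of bounded height}
If $\mP(Y)>0$, then the first return map to $Y$ is invertible and ergodic for the normalized restriction of $\mP$, and the orbit segments between returns partition $\Omega$ up to a null set. By Kac's formula and Birkhoff's theorem, the $m$-th return time is almost surely asymptotic to $m/\mP(Y)$. For these facts and for the Halmos--Rokhlin lemma, see \cite{CFS}.

\begin{lemma}\label{lem:tower}
For every $N\in\N$ there is $Y\in\cF$ with $\mP(Y)>0$ whose first return time satisfies $N\leq\tau<2N$.
\end{lemma}

\begin{proof}
The Halmos--Rokhlin lemma gives a set $Y_0$ of positive probability such that $Y_0,\theta Y_0,\dots,\theta^{N-1}Y_0$ are disjoint. Its return time $\tau_0$ is at least $N$. Put
\[
Y:=\big\{\theta^{iN}\omega:\ \omega\in Y_0,\ 0\leq i<\lfloor\tau_0(\omega)/N\rfloor\big\}.
\]
This cuts each segment between returns to $Y_0$ into pieces of length $N$, except that the last piece also absorbs the remainder of $\tau_0$ modulo $N$.
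\end{proof}

\end{document}
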